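\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\begin{frontmatter}
\title{Interlace polynomials and a unimodality conjecture of Arratia, Bollob\'as and Sorkin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2004, Arratia, Bollob\'as and Sorkin conjectured that the coefficients of $xq(G;1+x)$ are unimodal for every graph $G$, where $q$ is the interlace polynomial. For the intersection graph of an orientable bouquet, these coefficients count the spanning ribbon subgraphs by their boundary components. In this paper, we disprove the conjecture. We first show that the coefficient sequence of a connected split graph of order $n$ can have $\Omega(\log n)$ peaks, and that the same happens for the partial Petrial polynomial and the shifted global interlace polynomial of connected bipartite graphs. We then prove that unimodality can fail by a factor of order $\sqrt{n/\log n}$, and never by more than $O(\sqrt n)$. Finally we show that the conjecture fails for connected bipartite graphs of every large order. Hence the polynomial $T(M;1+x,1+x)$, where $T$ is the Tutte polynomial of a binary matroid $M$, need not be unimodal.
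\end{abstract}

\begin{keyword}
Interlace polynomial, unimodality, signed intersection graph, nullity, partial Petrial polynomial, bipartite.
\MSC 05C31\sep 05C10\sep 05C50\sep 05D40
\end{keyword}
\end{frontmatter}

\section{Introduction}

The interlace polynomial was introduced by Arratia, Bollob\'as and Sorkin \cite{ABS} in connection with counting Euler circuits, and it is closely related to isotropic systems, delta-matroids and the Tutte polynomial. Throughout, graphs are finite and simple, and matrices are over $GF(2)$. We write $\nu(G)$ for the nullity of the adjacency matrix of $G$, and $G[S]$ for the subgraph induced by $S$. The empty matrix has nullity $0$. The original definition of the polynomial is recursive, and we use the following equivalent form.

\begin{definition}\cite{AH,ABS2}
The \emph{interlace polynomial} of a graph $G$ is
$$q(G;x)=\sum_{S\subseteq V(G)}(x-1)^{\nu(G[S])}.$$
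\end{definition}

If $G$ is the interlace graph of an Euler circuit in a $2$-in, $2$-out digraph, then $xq(G;1+x)$ enumerates the circuit partitions of the digraph by their number of circuits \cite{ABS}. A sequence $c_0,c_1,\dots$ is \emph{unimodal} if it is first non-decreasing and then non-increasing, that is, if there are no $i<j<l$ with $c_j<\min\{c_i,c_l\}$. A polynomial is unimodal if its coefficient sequence is. Two unimodality conjectures were proposed in \cite{ABS}. One concerns $q(G;x)$ itself, and the other is the following.

\begin{conjecture}\cite{ABS}\label{con}
For every graph $G$, the polynomial $xq(G;1+x)$ is unimodal.
\end{conjecture}

Danielsen and Parker \cite{DP} computed the interlace polynomials of all graphs of order at most $12$ and disproved the conjecture on $q(G;x)$ by a graph of order $10$. Their work gives no counterexample to Conjecture \ref{con}, which, as far as we know, has remained open.

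Similar questions are studied in topological graph theory. Mohar \cite{Mo2} showed that genus distributions need not be log-concave and conjectured that they are unimodal. For the partial Petrial polynomial of Gross, Mansour and Tucker \cite{GMT2}, Feng and Yan \cite{FY} recently found graphs whose polynomials are strictly unimodal but not log-concave. Deng, Jin and Yan \cite[Problem 39]{DJY} asked which matrices have unimodal partial-twuality polynomials.

Signed intersection graphs appear in the work of Yan and Jin \cite{YJ} on the partial-dual genus polynomial. Using a theorem of Chmutov and Lando \cite{CSL}, they proved that the number of boundary components of a bouquet is determined by its signed intersection graph. Sums over the sub-bouquets of a bouquet can therefore be studied on the graph alone. They also showed that the prime orientable bouquets with a one-term polynomial are exactly those whose intersection graphs are complete of odd order. Behind these examples is the fact that the induced subgraphs of a complete graph all have nullity $0$ or $1$. We also work with signed graphs, and apply this fact to a large complete graph to cancel the nullity of an independent set. The nullity of a random induced subgraph then stays bounded on one side of a threshold and grows linearly on the other side.

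The first purpose of this paper is to disprove Conjecture \ref{con}. We shall obtain arbitrarily many peaks, separated by arbitrarily deep valleys. The same proof applies to the partial Petrial polynomial of a graph and to the shifted global interlace polynomial. We also determine the largest possible depth of a valley of $q(G;1+x)$ up to a factor $O(\sqrt{\log n})$.

The second purpose is to treat bipartite graphs, for which the interlace polynomial is the diagonal of the Tutte polynomial of a binary matroid. Complete graphs are not available here, and we shall show that the conjecture fails for a different reason. Our proofs are probabilistic. They do not decide the restriction of Conjecture \ref{con} to circle graphs.

This paper is organized as follows. In Section 2, we describe three polynomials in terms of signed graphs. In Section 3, we construct the basic graphs and obtain a first counterexample. In Section 4, we combine basic graphs to produce many peaks. In Section 5, we estimate the depth of valleys. In Section 6, we deal with bipartite graphs. Some open problems are collected in the final section.

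\section{Signed intersection graphs and nullity polynomials}

A \emph{signed graph} is a graph with a sign $+$ or $-$ at each vertex. Its \emph{matrix} is the adjacency matrix with diagonal entry $0$ at each positive vertex and $1$ at each negative vertex, and its \emph{nullity} $\nu$ is the nullity of this matrix. An unsigned graph is regarded as having only positive vertices.

A \emph{bouquet} $B$ is a one-vertex ribbon graph. The vertices of its \emph{signed intersection graph} $SI(B)$ are the loops of $B$. Two loops are adjacent when their ends alternate around the vertex, and the twisted loops are the negative ones. The dependence of the number $f(B)$ of boundary components on $SI(B)$ has the following classical explicit form, which goes back to Cohn and Lempel.

\begin{lemma}\cite{CL,Mo1,Tr}\label{le-faces}
For every bouquet $B$, we have $f(B)=1+\nu(SI(B))$.
\end{lemma}

Deleting a loop deletes a vertex of $SI(B)$, and giving a loop a half-twist changes a sign. This suggests the following definition, which makes sense for every graph.

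\begin{definition}
Put $\Sigma_1=\{0,+\}$, $\Sigma_2=\{+,-\}$ and $\Sigma_3=\{0,+,-\}$. For $\lambda\in\{1,2,3\}$, a \emph{$\lambda$-state} of a graph $G$ is a map $\omega:V(G)\to\Sigma_\lambda$. Let $G_\omega$ be the signed graph obtained by deleting the vertices with value $0$ and signing the others according to $\omega$. The \emph{nullity polynomials} of $G$ are
$$F_\lambda(G;x)=\sum_{\omega:V(G)\to\Sigma_\lambda}x^{\nu(G_\omega)}.$$
\end{definition}

All three are known polynomials. We have $F_1(G;x)=q(G;1+x)$, so Conjecture \ref{con} says that $F_1(G;x)$ is unimodal. If $G$ has order $n$, then $z^nF_2(G;1/z)$ is the \emph{partial Petrial polynomial} of $G$ \cite{DJY,FY}. By Lemma \ref{le-faces} and Euler's formula, it agrees with the polynomial of \cite{GMT2} when $G$ is the intersection graph of a bouquet. Finally, $F_3(G;x)=Q(G;2+x)$, where $Q$ is the \emph{global interlace polynomial} of Aigner and van der Holst \cite{AH}.

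When $G$ and $\lambda$ are fixed, $\PP$ and $\EE$ refer to a uniformly random $\lambda$-state $\omega$, and we write $\nu$ for the random variable $\nu(G_\omega)$. The coefficient of $x^j$ in $F_\lambda(G;x)$ is then $|\Sigma_\lambda|^n\,\PP(\nu=j)$.

\begin{lemma}\label{le-basic}
\begin{enumerate}
\item[(a)] Deleting a vertex changes the nullity of a signed graph by at most $1$.
\item[(b)] If two square matrices differ by a matrix of rank $r$, then their nullities differ by at most $r$.
\item[(c)] A positive complete graph has nullity at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting a row and a column lowers the order by $1$ and the rank by $0$, $1$ or $2$, which gives (a). Part (b) is the subadditivity of rank. For (c), let $J$ be the all-one matrix. A vector $v$ in the kernel satisfies $v=Jv$, so all its entries are equal.
\end{proof}

We shall need two standard estimates for the binomial distribution $\mathrm{Bin}(N,p)$. Let $\Phi$ be the standard normal distribution function. The first is the Berry--Esseen inequality with constant $1/2$, and the second is the de Moivre--Laplace theorem.

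\begin{lemma}\label{le-bin}
\begin{enumerate}
\item[(a)] \cite{Sh} If $Z$ has distribution $\mathrm{Bin}(N,p)$ and $\sigma^2=Np(1-p)>0$, then for all real $x$,
$$\left|\PP(Z\le x)-\Phi\Big(\frac{x-Np}{\sigma}\Big)\right|\le\frac{p^2+(1-p)^2}{2\sigma}\le\frac1{2\sigma}.$$
\item[(b)] \cite{Fe} As $n\to\infty$, uniformly for $|r-n/2|\le n^{3/5}$,
$$2^{-n}\binom nr=(1+o(1))\sqrt{\frac{2}{\pi n}}\,\exp\Big(-\frac{2(r-n/2)^2}{n}\Big).$$
\end{enumerate}
\end{lemma}

\section{Basic graphs}

A \emph{split graph} is a graph whose vertex set can be partitioned into an independent set and a clique. Let $I$ and $K$ be disjoint sets. We denote by $\mathcal G_1(I,K)$ the set of all graphs on $I\cup K$ in which $I$ is independent and $K$ is a clique. We denote by $\mathcal G_2(I,K)=\mathcal G_3(I,K)$ the set of all graphs on $I\cup K$ in which both $I$ and $K$ are independent. The average over $G\in\mathcal G_\lambda(I,K)$ is written $\EE_G$. Under this average, each pair in $I\times K$ is an edge independently with probability $1/2$.

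For a state $\omega$, let $a$ and $b$ be the numbers of undeleted vertices in $I$ and $K$, and let $a^+$ and $b^+$ be the numbers of positive vertices among them. Put
$$X=a^+-b,\qquad Y=\max\{X,0\}.$$
These numbers depend on $\omega$ but not on $G$. The next lemma says that $Y$ accounts for almost all of the nullity. Its proof is the usual first moment count of kernel vectors of a random matrix.

\begin{lemma}\label{le-moment}
Let $\omega$ be a $\lambda$-state. Then $\nu(G_\omega)\ge Y$ for every $G\in\mathcal G_\lambda(I,K)$, and
$$\EE_G\,2^{\nu(G_\omega)-Y}\le\begin{cases}5,&\mbox{if }\lambda=1,\\ 4+2^{b^+-a},&\mbox{if }\lambda\in\{2,3\}.\end{cases}$$
\end{lemma}

\begin{proof}
The matrix of $G_\omega$ has the form
$$\begin{pmatrix}D&W\\ W^{T}&C\end{pmatrix},$$
where $D$ is a diagonal $a\times a$ matrix with $a^+$ zeros on its diagonal, $C$ is a $b\times b$ matrix that does not depend on $G$, and $W$ is a uniformly random $a\times b$ matrix. A pair $(u,v)$ is in the kernel if and only if
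\begin{equation}\label{eq-ker}
Wv=Du\quad\mbox{and}\quad W^{T}u=Cv.
\end{equation}
The pairs $(u,0)$ with $Du=0$ and $W^Tu=0$ form a space of dimension at least $a^+-b$. Hence $\nu(G_\omega)\ge Y$.

The number of solutions of (\ref{eq-ker}) is $2^{\nu(G_\omega)}$. The zero vector is one of them, and we count the others in three cases.

{\bf Case 1.} $u\ne0$ and $v=0$. There are $2^{a^+}-1$ such vectors with $Du=0$, and each satisfies $W^Tu=0$ with probability $2^{-b}$. The expected number of solutions is at most $2^X$.

{\bf Case 2.} $u\ne0$ and $v\ne0$. After invertible linear changes of the two sets of coordinates, which keep $W$ uniform, $Wv$ is the first column of $W$ and $W^Tu$ is its first row. These contain $a+b-1$ independent entries, so (\ref{eq-ker}) holds with probability at most $2^{1-a-b}$. The expected number of solutions is at most $2$.

{\bf Case 3.} $u=0$ and $v\ne0$. Now $v$ must lie in the kernel of $C$, and $Wv=0$ has probability $2^{-a}$. If $\lambda=1$, there is at most one such $v$ by Lemma \ref{le-basic}(c), so the expected number of solutions is at most $1$. If $\lambda\in\{2,3\}$, then $C$ is diagonal with nullity $b^+$, and the expected number is at most $2^{b^+-a}$.

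Add these bounds and divide by $2^Y$. The lemma follows since $Y\ge0$ and $Y\ge X$.
\end{proof}

Put $p_1=p_2=1/2$ and $p_3=1/3$.

\begin{proposition}\label{pr-basic}
Let $\lambda\in\{1,2,3\}$, and let $N,m$ be integers with $1\le m\le N/2$. Let $|K|=m$, and let $|I|=N-m$ if $\lambda\in\{1,3\}$ and $|I|=N$ if $\lambda=2$. Then $X+m$ has distribution $\mathrm{Bin}(N,p_\lambda)$, and there is a graph $H\in\mathcal G_\lambda(I,K)$ such that
\begin{equation}\label{eq-basic}
\nu\ge Y\quad\mbox{and}\quad\EE\,2^{\nu-Y}\le5.
\end{equation}
\end{proposition}

\begin{proof}
The number $X+m$ counts the positive vertices of $I$ and the deleted vertices of $K$. This gives its distribution in each of the three cases.

Note that $|I|\ge|K|$. If $\lambda=2$, then $a=|I|\ge b^+$. If $\lambda=3$, then
$$\EE\,2^{b^+-a}=(4/3)^{|K|}(2/3)^{|I|}\le1.$$
By Lemma \ref{le-moment}, the average of $\EE\,2^{\nu-Y}$ over $\mathcal G_\lambda(I,K)$ is at most $5$ in every case. Some graph $H$ does not exceed the average.
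\end{proof}

We call such an $H$ a \emph{basic graph} with parameters $(N,m)$. It has at most $2N$ vertices, and exactly $N$ if $\lambda=1$. The variable $Y$ is distributed as the nullity of a random subset of a uniform matroid. When $m$ is a few standard deviations below $Np_\lambda$, it has an atom at $0$ and a second peak far from $0$. This already disproves Conjecture \ref{con}.

\begin{example}\label{ex}
Let $\lambda=1$ and let $H$ be a basic graph with parameters $(40000,19800)$. By Lemma \ref{le-bin}(a),
$$|\PP(X\le x)-\Phi(x/100-2)|\le0.0025.$$
By (\ref{eq-basic}) and Markov's inequality, $\PP(\nu-Y\ge11)\le5/2048<0.00245$. Since $\Phi(-2)>0.02275$, $\Phi(-1.5)<0.0669$ and $\Phi(0.5)-\Phi(-0.5)>0.3829$, we obtain
\begin{align*}
\PP(\nu\le10)&\ge\PP(X\le0)-0.00245\ge0.0178,\\
\PP(11\le\nu\le50)&\le\PP(X\le50)-0.0178\le0.0516,\\
\PP(151\le\nu\le260)&\ge\PP(150<X\le250)-0.00245\ge0.375.
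\end{align*}
The three ranges contain $11$, $40$ and $110$ integers. Hence there are $i<j<l$ with
$$\PP(\nu=i)>0.0016,\qquad\PP(\nu=j)<0.0013,\qquad\PP(\nu=l)>0.0034.$$
Thus $H$ is a split graph of order $40000$ for which $xq(H;1+x)$ is not unimodal.
\end{example}

\section{First Main Theorem}

Our first main theorem shows that the number of peaks can grow logarithmically with the order.

\begin{theorem}\label{main-1}
For every real number $A\ge1$ there is an integer $R$ with the following property. For every $\lambda\in\{1,2,3\}$ and every $k\ge2$, there are a connected graph $G$ of order at most $R^{5k}$ and integers
$$r_1<s_2<r_2<s_3<\cdots<s_k<r_k$$
such that the coefficients $c_j$ of $F_\lambda(G;x)$ satisfy
$$\min\{c_{r_{i-1}},c_{r_i}\}>A\,c_{s_i}\qquad(2\le i\le k).$$
The graph $G$ is a split graph if $\lambda=1$, and it is bipartite if $\lambda\in\{2,3\}$.
\end{theorem}

We shall combine $k$ basic graphs of very different sizes. Choose an integer $t\ge6$ with $(t-3)^2>64A$, put $\alpha=\Phi(-t)/2$, and choose an even integer
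$$R\ge\max\{16/\alpha,\ 3t+4\}.$$
Write $p=p_\lambda$, and for $1\le i\le k$ put
$$\sigma_i=R^{k+i},\qquad N_i=\frac{\sigma_i^2}{p(1-p)},\qquad m_i=N_ip-t\sigma_i.$$
Then $N_i$ and $m_i$ are integers with $1\le m_i\le N_i/2$. Let $H_i\in\mathcal G_\lambda(I_i,K_i)$ be pairwise disjoint basic graphs with parameters $(N_i,m_i)$, and put $I=\bigcup_iI_i$ and $K=\bigcup_iK_i$. The graph $G$ is obtained from the union of the $H_i$ as follows.
\begin{enumerate}
\item If $\lambda=1$, add all missing edges inside $K$, and add one new vertex adjacent to all other vertices.
\item If $\lambda\in\{2,3\}$, add two new adjacent vertices, and join one of them to all of $I$ and the other to all of $K$.
\end{enumerate}
Then $G$ is connected, and it is split or bipartite, respectively. Its order is at most $2+9\sum_i\sigma_i^2\le R^{5k}$.

A random state of $G$ restricts to independent random states of the $H_i$. Let $\nu_i,X_i,Y_i$ be the corresponding random variables, so that $X_i$ has mean $t\sigma_i$ and variance $\sigma_i^2$. Put
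$$U=Y_1+\cdots+Y_k,\qquad\alpha_i=\PP(Y_i=0),\qquad\pi_i=\prod_{j>i}\alpha_j.$$
Lemma \ref{le-bin}(a) gives
\begin{equation}\label{eq-atom}
\alpha_i\ge\alpha\quad\mbox{and}\quad\PP(0<Y_i\le x)\le\frac{x}{\sqrt{2\pi}\,\sigma_i}+\frac1{\sigma_i}\le\frac{2x}{\sigma_i}\quad(x\ge1).
\end{equation}
In particular $\pi_i\ge\alpha^k$. The proof of Theorem \ref{main-1} rests on three lemmas.

\begin{lemma}\label{le-error}
We always have $\nu\ge U-\sigma_1$, and $\PP(\nu>U+\sigma_1)\le\alpha^k/4$.
\end{lemma}

\begin{proof}
For $\lambda=1$, completing $K$ adds to the matrix the all-one block on $K$ and the all-one blocks on $K_1,\dots,K_k$. In every state this is a change of rank at most $k+1$. By Lemma \ref{le-basic}(a) and (b), for each $\lambda$ we therefore have
$$\Big|\nu-\sum_i\nu_i\Big|\le k+2\le\sigma_1.$$
The first assertion follows from $\nu_i\ge Y_i$. By (\ref{eq-basic}), independence and Markov's inequality,
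$$\PP(\nu>U+\sigma_1)\le\PP\Big(\sum_i(\nu_i-Y_i)>\sigma_1-k-2\Big)\le4\cdot10^k\,2^{-\sigma_1}.$$
This is at most $\alpha^k/4$, because $16(10/\alpha)^k\le R^{k+1}=\sigma_1\le2^{\sigma_1}$.
\end{proof}

\begin{lemma}\label{le-peak}
For $1\le i\le k$, there is an integer $r_i\in[(t-3)\sigma_i,(t+4)\sigma_i]$ with
$$\PP(\nu=r_i)\ge\frac{\pi_i}{32\sigma_i}.$$
\end{lemma}

\begin{proof}
Consider the three independent events
$$Y_j=0\ \mbox{ for all }j>i,\qquad|X_i-t\sigma_i|\le2\sigma_i,\qquad\sum_{j<i}Y_j\le\sigma_i.$$
The first has probability $\pi_i$, and the second has probability at least $3/4$ by Chebyshev's inequality. Since $\EE Y_j\le\EE|X_j|\le(t+1)\sigma_j$, the third fails with probability at most $(t+1)/(R-1)\le1/3$. Thus
$$\PP\big((t-2)\sigma_i\le U\le(t+3)\sigma_i\big)\ge\pi_i/2.$$
By Lemma \ref{le-error}, $\nu$ lies in $[(t-3)\sigma_i,(t+4)\sigma_i]$ with probability at least $\pi_i/4$. This interval contains at most $8\sigma_i$ integers.
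\end{proof}

\begin{lemma}\label{le-valley}
For $2\le i\le k$, there is an integer $s_i\in(\sigma_i,2\sigma_i]$ with
$$\PP(\nu=s_i)\le\frac{2\pi_i}{(t-3)^2\sigma_i}.$$
\end{lemma}

\begin{proof}
If $\nu\le2\sigma_i$, then $U\le3\sigma_i$ by Lemma \ref{le-error}, so $Y_j\le3\sigma_i$ for every $j\ge i$. Chebyshev's inequality gives $\PP(Y_i\le3\sigma_i)\le(t-3)^{-2}$. By (\ref{eq-atom}),
$$\prod_{j>i}\PP(Y_j\le3\sigma_i)\le\prod_{j>i}\Big(\alpha_j+\frac{6\sigma_i}{\sigma_j}\Big)\le\pi_i\exp\Big(\frac{6}{\alpha(R-1)}\Big)\le2\pi_i.$$
Hence $\PP(\nu\le2\sigma_i)\le2\pi_i/(t-3)^2$. The interval $(\sigma_i,2\sigma_i]$ contains $\sigma_i$ integers, and the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main-1}}

Take $r_i$ and $s_i$ from Lemmas \ref{le-peak} and \ref{le-valley}. For $2\le i\le k$,
$$r_{i-1}\le(t+4)\sigma_{i-1}\le\sigma_i<s_i\le2\sigma_i<(t-3)\sigma_i\le r_i,$$
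so these integers are in the required order. Moreover
$$\frac{\pi_{i-1}}{\sigma_{i-1}}=\alpha_iR\,\frac{\pi_i}{\sigma_i}\ge\frac{\pi_i}{\sigma_i}.$$
Thus both $\PP(\nu=r_{i-1})$ and $\PP(\nu=r_i)$ are at least $\pi_i/(32\sigma_i)$. Since $(t-3)^2>64A$, this is larger than $A\,\PP(\nu=s_i)$. \qed

\vskip0.3cm

Multiplying a polynomial by $x$ or reversing its coefficients does not affect its peaks, so we obtain the following.

\begin{corollary}
The polynomial $xq(G;1+x)$ of a connected split graph can have arbitrarily many peaks. The same holds for the partial Petrial polynomial, and for $Q(G;2+x)$, of a connected bipartite graph.
\end{corollary}

\section{Depth of valleys}

In this section $\lambda=1$. Write $q(G;1+x)=\sum_{j=0}^dc_jx^j$ with $c_d\neq0$. Deleting the vertices of an induced subgraph of nullity $d$ one at a time, we see from Lemma \ref{le-basic}(a) that $c_0,\dots,c_d$ are all positive.

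\begin{definition}
The \emph{depth} $\delta(G)$ is the least number $\delta\ge1$ such that $\min\{c_i,c_l\}\le\delta c_j$ whenever $0\le i<j<l\le d$. We denote by $\delta(n)$ the maximum depth of a graph of order $n$.
\end{definition}

Conjecture \ref{con} asserts that $\delta(n)=1$ for all $n$.

\begin{theorem}\label{th-depth}
There are constants $\kappa_1,\kappa_2>0$ such that, for all large $n$,
$$\kappa_1\sqrt{\frac{n}{\log n}}\le\delta(n)\le\kappa_2\sqrt n.$$
The lower bound holds already for split graphs.
\end{theorem}

For the upper bound we use an isoperimetric inequality of Talagrand.

\begin{lemma}\cite{Ta}\label{le-tal}
There is a constant $\kappa>0$ with the following property. For $\mathcal A\subseteq\{0,1\}^n$, let $h(\omega)$ be the number of neighbours of $\omega$ outside $\mathcal A$ if $\omega\in\mathcal A$, and let $h(\omega)=0$ otherwise. Then, under the uniform measure,
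$$\EE\sqrt h\ge\kappa\,\PP(\mathcal A)(1-\PP(\mathcal A)).$$
\end{lemma}

\noindent{\bf Proof of Theorem \ref{th-depth}}

Let $G$ have order $n$ and let $i<j<l$. Identify the $1$-states with $\{0,1\}^n$ and take $\mathcal A=\{\nu\ge j\}$. By Lemma \ref{le-basic}(a), $h$ vanishes outside $\{\nu=j\}$, and clearly $h\le n$. Hence
$$\sqrt n\,\PP(\nu=j)\ge\kappa\,\PP(\nu\ge j)\,\PP(\nu<j)\ge\frac\kappa2\min\{\PP(\nu=l),\PP(\nu=i)\}.$$
This proves the upper bound.

For the lower bound, put
$$g=\Big\lfloor\tfrac12\sqrt{n\ln n}\Big\rfloor,\qquad m=\lfloor n/2\rfloor-g,\qquad L=\Big\lfloor\sqrt{n/\ln n}\Big\rfloor,$$
and take $|K|=m$ and $|I|=n-m$. Then $X+m$ has distribution $\mathrm{Bin}(n,1/2)$. For $|x|\le3L$ we have $(m+x-n/2)^2=\frac14n\ln n+O(n)$. By Lemma \ref{le-bin}(b),
\begin{equation}\label{eq-flat}
\PP(X=x)=\Theta(1/n)\quad\mbox{uniformly for integers }|x|\le3L.
\end{equation}
In particular $\PP(Y=0)=\Omega(L/n)$. For $\lambda=1$ the bound $5$ in Lemma \ref{le-moment} holds in each state separately. So there is a graph $G\in\mathcal G_1(I,K)$ with
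$$\EE\,2^{\nu-Y}+\EE\big(2^{\nu}\mid Y=0\big)\le10.$$
We find three coefficients of $q(G;1+x)$.

First, $\PP(\nu\ge5\mid Y=0)\le10/32$. Hence some $i\le4$ satisfies $\PP(\nu=i)=\Omega(L/n)$.

Second, if $2L<\nu\le3L$, then $L<Y\le3L$ or $\nu-Y>L$. By (\ref{eq-flat}), this has probability $O(L/n)+10\cdot2^{-L}=O(L/n)$. Hence some $j\in(2L,3L]$ satisfies $\PP(\nu=j)=O(1/n)$.

Third, $\PP(|X-g|\le2\sqrt n)\ge3/4$ by Chebyshev's inequality, and $\PP(\nu-Y\ge5)\le10/32$. For large $n$ we have $g-2\sqrt n>3L$. Hence some $l\in[g-2\sqrt n,\,g+2\sqrt n+4]$ satisfies $\PP(\nu=l)=\Omega(1/\sqrt n)$.

Now $i<j<l$ for large $n$, and $\delta(G)=\Omega(\min\{L,\sqrt n\})=\Omega(L)$. \qed

\section{Second Main Theorem}

In this section we again take $\lambda=1$, but the graphs are bipartite. Without the clique the nullity is close to $|X|$, which has no large atom at $0$. Nevertheless we have the following.

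\begin{theorem}\label{main-2}
For every sufficiently large $n$, there is a connected bipartite graph $G$ of order $n$ such that the coefficients $c_j$ of $q(G;1+x)$ satisfy
$$c_3>c_4\quad\mbox{and}\quad c_4<c_l\ \mbox{ for some }l\ge5.$$
\end{theorem}

Take $|K|=m=\lfloor n/2-2\sqrt n\rfloor$ and $|I|=n-m$, and consider the $1$-states of the graphs in $\mathcal G_2(I,K)$. As before, $X=a-b$ and $X+m$ has distribution $\mathrm{Bin}(n,1/2)$. Put
$$\beta=e^{-8}\sqrt{\frac2{\pi n}}.$$
By Lemma \ref{le-bin}(b), for every fixed integer $x$,
\begin{equation}\label{eq-beta}
\PP(X=x)=(1+o(1))\beta.
\end{equation}
The matrix of $G_\omega$ is $\left(\begin{smallmatrix}0&W\\ W^T&0\end{smallmatrix}\right)$, where $W$ is an $a\times b$ matrix. If $W$ has rank $r$, then
\begin{equation}\label{eq-bip}
\nu(G_\omega)=(a-r)+(b-r)\ge|X|.
\end{equation}
We treat the two inequalities of Theorem \ref{main-2} separately.

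\subsection{The largest coefficient}

\begin{lemma}\label{le-mode}
For large $n$ and every $G\in\mathcal G_2(I,K)$, we have $\PP(\nu\le4)\le10\beta$, and there is an $l\ge5$ with $\PP(\nu=l)>10\beta$.
\end{lemma}

\begin{proof}
By (\ref{eq-beta}) and (\ref{eq-bip}), $\PP(\nu\le4)\le\PP(|X|\le4)=(9+o(1))\beta$.

Changing the state of one vertex changes $\nu$ by at most $1$, so $\nu$ has variance at most $n/4$ by the Efron--Stein inequality \cite{BLM}. Thus $\PP(|\nu-\EE\nu|\le\sqrt n)\ge3/4$, and some $l$ satisfies
$$\PP(\nu=l)\ge\frac{3}{4(2\sqrt n+1)}>10\beta.$$
The first assertion shows that $l\ge5$.
\end{proof}

\subsection{The initial coefficients}

Put $\varphi_j=\prod_{i=1}^j(1-2^{-i})$ and $\varphi_\infty=\lim_j\varphi_j>0$. We need Landsberg's count of matrices of given rank.

\begin{lemma}\cite{La}\label{le-rank}
For $0\le r\le\min\{a,b\}$, a uniformly random $a\times b$ matrix over $GF(2)$ has rank $r$ with probability
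$$2^{-(a-r)(b-r)}\frac{\varphi_a\varphi_b}{\varphi_r\varphi_{a-r}\varphi_{b-r}}.$$
\end{lemma}

\begin{lemma}\label{le-local}
For each fixed $j\ge0$, the average over $G\in\mathcal G_2(I,K)$ satisfies
$$\EE_G\,\PP(\nu=j)=(\varphi_\infty w_j+o(1))\beta,\qquad\mbox{where}\quad w_j=\sum_{u+v=j}\frac{2^{-uv}}{\varphi_u\varphi_v}$$
and $u,v$ range over the non-negative integers.
\end{lemma}

\begin{proof}
By (\ref{eq-bip}), $\nu(G_\omega)=j$ if and only if $a-r=u$ and $b-r=v$ for some $u,v\ge0$ with $u+v=j$. Fix such a pair. It can occur only for states with $X=u-v$, and these have probability $(1+o(1))\beta$. The states with $\min\{a,b\}<n/8$ have exponentially small probability, which is $o(\beta)$. For each remaining state with $X=u-v$, the matrix $W$ is uniform, and by Lemma \ref{le-rank} it has rank $a-u$ with probability
$$(1+o(1))\frac{\varphi_\infty2^{-uv}}{\varphi_u\varphi_v},$$
uniformly in the state. Summing over the pairs $(u,v)$ gives the result.
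\end{proof}

\noindent{\bf Proof of Theorem \ref{main-2}}

We have $\varphi_0=1$, $\varphi_1=\frac12$, $\varphi_2=\frac38$, $\varphi_3=\frac{21}{64}$ and $\varphi_4=\frac{315}{1024}$. Therefore
$$w_3=\frac{128}{21}+\frac83=\frac{2760}{315},\qquad w_4=\frac{2048}{315}+\frac{32}{21}+\frac49=\frac{2668}{315}.$$
By Lemma \ref{le-local},
$$\EE_G\big(\PP(\nu=3)-\PP(\nu=4)\big)=\Big(\frac{92}{315}\varphi_\infty+o(1)\Big)\beta.$$
A random graph in $\mathcal G_2(I,K)$ is connected with probability $1-o(1)$, since with this probability no vertex of $K$ is isolated and every two vertices of $I$ have a common neighbour. By the first assertion of Lemma \ref{le-mode}, the disconnected graphs contribute $o(\beta)$ to the average above. Hence, for large $n$, some connected $G\in\mathcal G_2(I,K)$ has $c_3>c_4$. By Lemma \ref{le-mode}, this graph also has $c_4<c_l$ for some $l\ge5$. \qed

\vskip0.3cm

Recall that the Tutte polynomial of a matroid $M$ with ground set $E$ and rank function $\rho$ is
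$$T(M;x,y)=\sum_{Z\subseteq E}(x-1)^{\rho(E)-\rho(Z)}(y-1)^{|Z|-\rho(Z)}.$$
If $G$ is bipartite with biadjacency matrix $W$, and $M$ is the binary matroid represented by $(\mathrm{Id}\mid W)$, then $q(G;x)=T(M;x,x)$ \cite{AH}. Theorem \ref{main-2} can thus be restated as follows.

\begin{corollary}
For every sufficiently large $n$, there is a binary matroid $M$ on $n$ elements such that $T(M;1+x,1+x)$ is not unimodal.
\end{corollary}

\section{Concluding remarks}

There are only $2^{O(n\log n)}$ labelled circle graphs of order $n$, while the families over which we average have $2^{\Theta(n^2)}$ members. Our method therefore says nothing about intersection graphs of bouquets. Is the circuit partition polynomial of every $2$-in, $2$-out digraph unimodal? Is the partial Petrial polynomial of every ribbon graph unimodal? By Theorems \ref{main-1} and \ref{main-2}, a positive answer must use more than the nullity formula of Lemma \ref{le-faces} and properties shared by all graphs.

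Example \ref{ex} has order $40000$, and we have made no attempt to reduce it. It would be interesting to find the smallest counterexample to Conjecture \ref{con}, and to close the gap of order $\sqrt{\log n}$ in Theorem \ref{th-depth}. One may also ask whether a graph of order $n$ can have more than $O(\log n)$ peaks.

Theorem \ref{main-2} gives only one valley. Can $q(G;1+x)$ have arbitrarily many peaks, or arbitrarily large depth, when $G$ is bipartite?

Finally, Danielsen and Parker \cite{DP} verified that the unshifted polynomial $Q(G;x)$ is unimodal for all graphs of order at most $12$. Theorem \ref{main-1} concerns $Q(G;2+x)$ and does not decide whether this holds in general.

\end{document}
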